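\documentclass[a4paper,11pt]{amsart}

\usepackage[left=1.3in,right=1.3in,top=1.1in,bottom=1.1in,includehead,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},noitemsep,topsep=2pt,leftmargin=3em}
\setlist[itemize]{noitemsep,topsep=2pt,leftmargin=1.5em}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus
\def\setR{\mathbb{R}}
\def\calB{\mathcal{B}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\calR{\mathcal{R}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\hull}{hull}

\title[Coloring arc-connected sets with linearly many colors]{Coloring arc-connected sets in the plane\\with linearly many colors}
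\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 14pt

\begin{abstract}
Laso\'n, Micek, Pawlik and Walczak bounded the chromatic number of simple families of compact arc-connected sets pierced by a line by a double exponential function of the clique number $\omega$.
It is shown that only cliques of pairwise crossing sets can make the growth superlinear: if at most $k$ members of such a family pairwise cross, then its chromatic number is at most $c_k\omega$, where $c_k$ depends only on $k$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{chromatic number} $\chi(G)$ of a graph $G$ is the least number of colors in a \emph{proper coloring} of $G$, that is, one that gives different colors to adjacent vertices.
The \emph{clique number} $\omega(G)$ is the greatest number of pairwise adjacent vertices of $G$, and it is a lower bound on $\chi(G)$.
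A class of graphs in which $\chi$ is also bounded from above by a function of $\omega$ is \emph{$\chi$-bounded}.

We study these parameters for \emph{intersection graphs} of finite families of compact arc-connected sets in the plane.
The vertices of such a graph are the members of a family $\calF$, two of them are adjacent when they have a common point, and we write $\chi(\calF)$ and $\omega(\calF)$ for its parameters.
Following \cite{LMPW14}, we call $\calF$ \emph{simple} if every subfamily of $\calF$ has arc-connected (possibly empty) intersection, and \emph{pierced} by a line if every member of $\calF$ meets that line in a non-empty segment.

Known bounds for simple families are of two very different sizes.
When the sets can overlap but cannot pass through one another, the chromatic number is linear in the clique number.
Kim, Kostochka and Nakprasit \cite{KKN04} proved this for homothets of a convex set, Aloupis et al.\ \cite{ACC+09} for pseudo-discs, and Micek and Pinchasi \cite{MP13} for families with linear union complexity.
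In all these cases, the intersection graph on $n$ sets has only $O(\omega n)$ edges.

When the sets can pass through one another, triangle-free families can have arbitrarily large chromatic number \cite{PKK+14}, but a piercing line prevents this.
Extending results of McGuinness \cite{McG96,McG00} and Suk \cite{Suk14}, Laso\'n, Micek, Pawlik and Walczak \cite{LMPW14} proved that simple families pierced by a line satisfy $\chi\leq 2^{O(2^\omega)}$.
Rok and Walczak \cite{RW19} removed the assumption of simplicity at the price of a larger bound, and Abrishami et al.\ \cite{ABD+26} characterized all hereditary $\chi$-bounded classes of intersection graphs of arc-connected sets in the plane.
Polynomial bounds are known for special shapes, such as chords of a circle \cite{Dav22} and grounded L-shapes \cite{DKMW23}.

In this paper, we combine the two kinds of bounds.
Two arcs $A$ and $B$ \emph{cross once} if $A\cap B$ is a point or an arc containing no endpoint of $A$ or $B$, and the four components of $(A\cup B)\setminus(A\cap B)$, in their cyclic order around $A\cap B$, belong alternately to $A$ and $B$.
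Two sets $X$ and $Y$ \emph{cross} if some arc in $X$ with both endpoints outside $Y$ and some arc in $Y$ with both endpoints outside $X$ cross once.
Sets that intersect but do not cross are said to \emph{touch}.
For instance, tangent curves touch, and so do nested sets and overlapping pseudo-discs.
Two convex polygons in general position cross if and only if their boundaries have at least four common points.
Let $\kappa(\calF)$ be the greatest number of pairwise crossing members of $\calF$.
Thus $\kappa(\calF)\leq\omega(\calF)$, while $\omega(\calF)$ can be arbitrarily large even if $\kappa(\calF)=1$.

Let $\xi_k$ be the greatest chromatic number of a simple family with clique number at most $k$ whose members lie in a closed halfplane and meet its boundary in pairwise disjoint non-empty segments.
By \cite{LMPW14}, we have $\xi_k\leq 2^{O(2^k)}$.

\begin{theorem}\label{thm:main}
Every simple family\/ $\calF$ of compact arc-connected sets in the plane pierced by a line with\/ $\kappa(\calF)\leq k$ satisfies
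\[\chi(\calF)\leq 866\,\xi_k^3\,\omega(\calF).\]
In particular, $\chi(\calF)\leq 2^{O(2^k)}\omega(\calF)$.
\end{theorem}

For $k=\omega(\calF)$, this is the bound of \cite{LMPW14}.
For every fixed $k$, the dependence on the clique number drops from double exponential to linear, which is the optimal order.
The bound remains polynomial in $\omega$ for $k\leq\log_2\log_2\omega$, and any better estimate of $\xi_k$ carries over to it.
Already for $k=2$, the intersection graph can have quadratically many edges, and the union can have quadratic complexity.
Theorem \ref{thm:main} is a consequence of the fact that few of these edges come from touching pairs.

\begin{theorem}\label{thm:count}
Every non-empty family\/ $\calF$ as in Theorem \ref{thm:main} has fewer than\/ $433\,\xi_k\,\omega(\calF)\,|\calF|$ pairs of members that touch or have a common point on the piercing line.
\end{theorem}

The factor in front of $\omega(\calF)$ in Theorem \ref{thm:main} must grow with $k$.
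Indeed, there are families of chords of a circle with clique number at most $k$ and chromatic number at least $k(\ln k-2)$ \cite{Dav22}, and they can be redrawn as simple families pierced by a line.
The line cannot be dispensed with even for $k=2$, by \cite{PKK+14}.
Theorem \ref{thm:count} fails without simplicity: Keszegh and P\'alv\"olgyi \cite{KP23} constructed two families of $n$ pairwise disjoint curves, attached to the two sides of a strip, with $\Omega(n^{4/3})$ tangent pairs.

Treating crossing pairs separately from the other intersecting pairs is a familiar device for axis-parallel rectangles \cite{AG60,LNO04}.
There, every touching pair can be charged to one of the four corners of a rectangle.
Our sets have no such bounded supply of corners, and we proceed in three steps.
Random sampling in the manner of Clarkson and Shor \cite{CS89} reduces Theorem \ref{thm:count} to pairs that touch at a point covered by no other set.
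Then we puncture the plane at these points and replace the sets by discs bounded by hyperbolic geodesics.
This removes all the other touchings at once and preserves simplicity, so the result of \cite{LMPW14} applies with $k$ in place of $\omega$.
(A related removal of lenses was used for non-piercing regions by Raman and Ray \cite{RR20}.)
Finally, we count touching pairs between two families of pairwise disjoint discs.
For curves that meet at most once, the corresponding linear bound is due to Ackerman, Keszegh and P\'alv\"olgyi \cite{AKP24}.

Theorem \ref{thm:main} gives nothing new when all intersecting pairs cross, as they do for curves in general position, and we do not improve the estimate of $\xi_k$ itself.
We have not been able to settle either of the following problems.
For straight-line segments, a positive answer to the first one was conjectured in \cite{DKMW23}.

\begin{problem}
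Is $\xi_k$ bounded by a polynomial in $k$?
\end{problem}

\begin{problem}
Is $\chi(\calF)$ linear in $\omega(\calF)$ for bounded $\kappa(\calF)$ when $\calF$ is pierced by a line but is not simple?
\end{problem}

\section{Topological preliminaries}

An \emph{arc} is a homeomorphic image of $[0,1]$, a \emph{disc} is a subset of $\setR^2$ homeomorphic to the closed unit disc, and a \emph{tree} is a plane drawing of a finite tree, possibly a single point.
The empty set counts as connected and arc-connected.
The \emph{sphere} is $\setR^2\cup\{\infty\}$.

Any finitely many points of an arc-connected set $X$ lie on a tree contained in $X$: add the points one by one, each with an arc stopped where it first meets the tree built so far.
By the Jordan--Sch\"onflies theorem, every tree can be made polygonal by a homeomorphism of the plane (see \cite[Chapter 2]{MT01}).
In particular, it has arbitrarily thin neighborhoods that are discs.

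We use two theorems of Janiszewski on compact subsets $A$ and $B$ of the sphere (see \cite[\S61]{Kur68}).
\begin{enumerate}[label=\textup{(J\arabic*)}]
\item If $A\cap B$ and the complements of $A$ and $B$ are connected, then so is the complement of $A\cup B$.
\item If $A$, $B$ and the complement of $A\cup B$ are connected, then so is $A\cap B$.
\end{enumerate}

Two curves are \emph{transversal} if they have finitely many common points and cross properly at each of them.
A family of discs is \emph{transversal} if their boundaries are pairwise transversal.

\begin{lemma}\label{lem:simple}
A transversal family of discs with connected pairwise intersections is simple.
\end{lemma}

\begin{proof}
We show by induction on $m$ that any $m$ of the discs, $D_1,\ldots,D_m$, have connected intersection.
Let $m\geq 3$ and $Q=D_1\cap\cdots\cap D_{m-2}$.
The sets $A=Q\cap D_{m-1}$ and $B=Q\cap D_m$ are connected by the induction hypothesis.
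The complement of $A\cup B$ in the sphere is the union of the complements of $D_1,\ldots,D_{m-2}$ and $D_{m-1}\cup D_m$.
Each of these contains $\infty$ and is connected, the last one by (J1).
Hence $A\cap B$ is connected by (J2).
Being a closed connected union of vertices, edges and faces of a finite plane graph, it is arc-connected.
\end{proof}

Let $P\subset\setR^2$ be a finite set with $|P|\geq 3$, and let $\Sigma=\setR^2\setminus P$.
The points of $P\cup\{\infty\}$ are the \emph{punctures}.
A Jordan curve in $\Sigma$ is \emph{essential} if it has at least two punctures on either side.
A \emph{ray} is an arc in the sphere from a point of $P$ to $\infty$ that contains no other puncture.
Isotopies are taken in $\Sigma$, and only common points in $\Sigma$ are counted as intersections.
Two curves are in \emph{minimal position} if no two curves respectively isotopic to them have fewer intersections.
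Fix a complete hyperbolic metric of finite area on $\Sigma$.
We need the following standard facts; see \cite[Section 1.2]{FM12} for the first two and \cite[Lemma 2.9]{FM12} for the third.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item Every essential Jordan curve (every ray) is isotopic to a unique geodesic, which is again a Jordan curve (a ray, respectively).
Any two distinct such geodesics are transversal and in minimal position.
\item If two transversal essential Jordan curves are not in minimal position, then their union has a face that contains no puncture and is bounded by one arc of each curve.
We call such a face an \emph{empty bigon}.
\item Let $\alpha$ and $\beta$ be non-isotopic essential Jordan curves, and let $\alpha'$ and $\beta'$ be isotopic to $\alpha$ and $\beta$, respectively.
If both pairs are transversal and in minimal position, then some homeomorphism of the sphere fixing all punctures maps $\alpha$ to $\alpha'$ and $\beta$ to $\beta'$.
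\end{enumerate}

\begin{lemma}\label{lem:pair}
Let\/ $U_1$ and\/ $U_2$ be transversal discs with essential non-isotopic boundaries, and let\/ $D_i$ be the disc bounded by the geodesic isotopic to\/ $\partial U_i$.
If\/ $U_1\cap U_2$ is connected, then so is\/ $D_1\cap D_2$.
\end{lemma}

\begin{proof}
We use induction on $|\partial U_1\cap\partial U_2|$.
If the boundaries are in minimal position, then the statement follows from (G1) and (G3).
Otherwise, by (G2), they form an empty bigon $F$.
By (J1), the complement of $U_1\cup U_2$ is a single face.
It contains $\infty$, so $F\subset U_1\cup U_2$.
By symmetry, assume $F\subset U_1$.
Push $\partial U_1$ across $F$ and slightly beyond it.
This isotopy removes two intersections of the boundaries.
If $F\subset U_2$, then the closure of $F$ was the whole of $U_1\cap U_2$, and the discs become disjoint.
Otherwise, the disc $U_1\cap U_2$ only loses a thin strip along one of its sides, and it remains connected.
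In both cases, the induction hypothesis applies.
\end{proof}

\section{Grounded families}

We take the piercing line to be the horizontal axis, and we adopt the terminology of \cite{LMPW14}.
The axis is the \emph{baseline}, and the part of a set lying on it is the \emph{base} of that set.
A \emph{grounded set} is a compact arc-connected subset of the closed upper halfplane whose base is a non-empty segment.
A \emph{grounded family} is a simple family of grounded sets whose bases are pairwise disjoint.
The only result on coloring that we use is the following.

\begin{theorem}[Laso\'n, Micek, Pawlik, Walczak \cite{LMPW14}]\label{thm:lmpw}
The maximum\/ $\xi_k$ of\/ $\chi(\calF)$ over the grounded families\/ $\calF$ with\/ $\omega(\calF)\leq k$ exists and is at most\/ $2^{O(2^k)}$.
\end{theorem}

Making the bases disjoint by a preliminary coloring would cost an additional factor of $\omega$.
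Therefore, the next statement allows them to overlap.
Families are regarded as indexed, so two members may be equal as sets.

\begin{proposition}\label{prop:main}
Let\/ $\calF$ be a simple family of grounded sets with\/ $\kappa(\calF)\leq k$ and\/ $\omega(\calF)\leq\omega$.
At most\/ $216\,\xi_k\,\omega\,|\calF|$ pairs of members of\/ $\calF$ touch and have disjoint bases.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:count}]
Let $n=|\calF|\geq 1$ and $\omega=\omega(\calF)$.
If two bases intersect, then one of them contains the left endpoint of the other.
Hence at most $(\omega-1)n$ pairs have intersecting bases.

Let $\calF^+$ and $\calF^-$ consist of the intersections of the members of $\calF$ with the closed upper and lower halfplanes.
These are simple families of compact arc-connected sets.
Indeed, the intersection of any subfamily of $\calF$ has convex base, so the part of an arc in it between the first and the last visit to the baseline can be replaced by a segment.
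If two members of $\calF^+$ or of $\calF^-$ intersect or cross, then so do the corresponding members of $\calF$.
In particular, every touching pair in $\calF$ gives a touching pair in $\calF^+$ or $\calF^-$.
We apply Proposition \ref{prop:main} to $\calF^+$ and to the reflection of $\calF^-$.
The number of pairs considered in Theorem \ref{thm:count} is thus at most
\[(\omega-1)n+2\cdot 216\,\xi_k\omega n<433\,\xi_k\omega n.\]

This holds for every non-empty subfamily of $\calF$ as well.
Hence every non-empty subgraph of the graph formed by these pairs has a vertex of degree less than $866\,\xi_k\omega$, and that graph has a proper coloring with $866\,\xi_k\omega$ colors.
Let $\calH$ be a color class.
Its members have pairwise disjoint bases, and any two of them that intersect also cross, so $\omega(\calH)\leq k$.
By Theorem \ref{thm:lmpw}, each of $\calH^+$ and $\calH^-$ has a proper coloring with $\xi_k$ colors.
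The product of these two colorings is proper on $\calH$.
Therefore, $\chi(\calF)\leq 866\,\xi_k\omega\cdot\xi_k^2$.
\end{proof}

For a grounded set $X$, let $\ext(X)$ be the unbounded component of $\setR^2\setminus X$, and let $\hull(X)=\setR^2\setminus\ext(X)$.
Thus $\hull(X)$ is the connected set obtained by filling the holes of $X$.
Filling creates no new intersections.

\begin{lemma}\label{lem:hull}
Disjoint grounded sets have disjoint hulls.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be disjoint grounded sets.
The union of $X$ with a vertical halfline going down from its base is connected, unbounded and disjoint from $Y$.
Hence $X\subset\ext(Y)$, and likewise $Y\subset\ext(X)$.
The connected set $\hull(Y)$ thus avoids $X$ and meets $\ext(X)$, so it is contained in $\ext(X)$.
\end{proof}

\section{Discs and lenses}

Two transversal discs form a \emph{lens} if their boundaries have exactly two common points.
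In the next lemma, the boundaries of the other pairs can have any number of common points.
We write $x_+=\max(x,0)$.
Recall that in a tree with $\ell\geq 2$ leaves, the sum of $(\deg(v)-2)_+$ over all nodes $v$ is $\ell-2$.

\begin{lemma}\label{lem:lenses}
Let\/ $\calR$ and\/ $\calB$ be two families of pairwise disjoint discs.
Suppose that\/ $\calR\cup\calB$ is transversal, no disc contains another, and\/ $X\cap Y$ is connected for all\/ $X\in\calR$ and\/ $Y\in\calB$.
Then at most\/ $16|\calR|+2|\calB|$ pairs in\/ $\calR\times\calB$ form lenses.
\end{lemma}

\begin{proof}
For $Y\in\calB$, let $\ell_Y$ be the number of members of $\calR$ that form a lens with $Y$.
We are to show that $\sum_Y(\ell_Y-2)_+\leq 16|\calR|$, so we can assume that $\ell_Y\geq 3$ for every $Y$.

The boundaries of the members of $\calR$ meet $Y$ in pairwise disjoint chords.
These chords cut $Y$ into regions, and the regions are the nodes of a tree in which two regions are adjacent when they share a chord.
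Call a node \emph{red} if it lies in a member of $\calR$.
Since the sets $X\cap Y$ are connected, distinct red nodes lie in distinct members of $\calR$.
Every lens gives a red leaf.
Let $T_Y$ be the smallest subtree containing these $\ell_Y$ leaves.

Select each member of $\calR$ independently with probability $\frac12$, and let $s$ be the number of selected discs.
Call a red node \emph{selected} if it lies in a selected disc.
A \emph{piece} is a component of the forest obtained from one of the trees $T_Y$ by deleting its selected nodes.
For a piece $K$ of $T_Y$, let $d(K)$ be the number of selected nodes of $T_Y$ adjacent to $K$.

The regions of a piece together form a disc.
These discs and the selected members of $\calR$ have pairwise disjoint interiors, and the disc of a piece $K$ shares boundary arcs with $d(K)$ distinct selected members of $\calR$.
These contacts define a planar bipartite graph without parallel edges.
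Its subgraph on the selected discs and the pieces with $d(K)\geq 3$ has at most twice as many edges as vertices.
Therefore,
\begin{equation}\label{eq:planar}
\sum_K(d(K)-2)_+\leq 2s.
\end{equation}

Now, let $v$ be a node of $T_Y$ of degree $\delta\geq 3$.
In each of the $\delta$ components of $T_Y-v$, fix in advance a red node nearest to $v$, and denote these nodes by $r_1,\ldots,r_\delta$.
Let $s_v=0$ if $v$ is selected, and otherwise let $s_v$ be the number of selected nodes among $r_1,\ldots,r_\delta$.
For $3\leq i\leq\delta$, the probability that $r_1$, $r_2$ and $r_i$ are selected while $v$ is not is at least $\frac1{16}$.
The number of indices $i$ for which this happens is at most $(s_v-2)_+$.
Hence
\begin{equation}\label{eq:node}
\mathbb{E}(s_v-2)_+\geq\tfrac1{16}(\delta-2).
\end{equation}

Suppose that $s_v\geq 3$, and let $K$ be the piece containing $v$.
The path from $v$ to $r_i$ has no red inner nodes, so every selected $r_i$ is adjacent to $K$.
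The smallest subtree of $T_Y$ containing all selected neighbors of $K$ has exactly $d(K)$ leaves, and $v$ has degree at least $s_v$ in it.
It follows that, for every piece $K$, the sum of $(s_v-2)_+$ over the nodes $v$ of $K$ of degree at least $3$ in $T_Y$ is at most $(d(K)-2)_+$.
We add these inequalities and take expectations.
By \eqref{eq:node} and \eqref{eq:planar},
\[\tfrac1{16}\sum_Y(\ell_Y-2)\leq\mathbb{E}\sum_K(d(K)-2)_+\leq 2\,\mathbb{E}s=|\calR|.\qedhere\]
\end{proof}

\section{Proof of Proposition \ref{prop:main}}

The proof rests on the following lemma, which we prove in Section \ref{sec:lemma}.
It replaces the sets by discs so that prescribed touchings become lenses and all the other touchings disappear.
It makes no assumption on the clique number.

\begin{lemma}\label{lem:straight}
Let\/ $\calG$ be a simple family of at least two grounded sets and\/ $P\subset\setR^2$ be a finite set with the following properties:
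\begin{itemize}
\item the base of every\/ $X\in\calG$ contains a point\/ $a_X\in P$ that lies in no other member of\/ $\calG$,
\item $|P\cap X|\geq 2$ and\/ $P\setminus X\subset\ext(X)$ for every\/ $X\in\calG$,
\item $|P\cap X\cap Y|\leq 1$ for any distinct\/ $X,Y\in\calG$.
\end{itemize}
There is a transversal family of discs\/ $(D_X)_{X\in\calG}$ such that, for any distinct\/ $X,Y\in\calG$,
\begin{enumerate}
\item $D_X\cap D_Y$ is connected, and\/ $D_X\not\subset D_Y$,
\item if\/ $X$ and\/ $Y$ do not cross and\/ $P\cap X\cap Y=\emptyset$, then\/ $D_X\cap D_Y=\emptyset$,
\item if\/ $X$ and\/ $Y$ do not cross and\/ $P\cap X\cap Y\neq\emptyset$, then\/ $D_X$ and\/ $D_Y$ form a lens.
\end{enumerate}
Moreover, the intersection graph of these discs is isomorphic to that of a grounded family.
\end{lemma}

Let $\calF$ be as in Proposition \ref{prop:main}, and let $E$ be the set of touching pairs with disjoint bases.
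For $X\in\calF$, let $a_X$ be the left endpoint of the base of $X$.
For $e=\{X,Y\}\in E$, fix a point $p_e\in X\cap Y$.
It lies above the baseline.
A set $Z\in\calF\setminus e$ \emph{blocks} $e$ if $\hull(Z)$ contains $a_X$, $a_Y$ or $p_e$.
By Lemma \ref{lem:hull}, every point lies in at most $\omega$ hulls, so at most $3\omega$ sets block $e$.

Let $q=\frac1{12\omega}$.
Independently for each member of $\calF$, put it in $\calR$ with probability $q$, put it in $\calB$ with probability $q$, and otherwise discard it.
A pair $e\in E$ \emph{survives} if it has one member in $\calR$ and the other in $\calB$, and all sets that block $e$ are discarded.
This happens with probability at least
\[2q^2(1-3\omega\cdot 2q)=q^2.\]

\begin{claim}\label{cla:survive}
At most\/ $\xi_k(16|\calR|+2|\calB|)$ pairs survive.
\end{claim}

\begin{proof}
Assume that some pair survives.
Let $\calG$ be the family of sets that belong to surviving pairs, and let
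\[P=\{a_X\colon X\in\calG\}\cup\{p_e\colon e\text{ survives}\}.\]
Let $e=\{X,Y\}$ survive.
The points $a_X$, $a_Y$ and $p_e$ lie in $\ext(Z)$ for every $Z\in\calG\setminus e$.
Since $X$ and $Y$ have disjoint bases, we also have $a_X\in\ext(Y)$ and $a_Y\in\ext(X)$.
Therefore, for every $X\in\calG$, the set $P\cap X$ consists of $a_X$ and the points $p_e$ of the surviving pairs $e$ containing $X$, and the other points of $P$ lie in $\ext(X)$.
Two members of $\calG$ share one point of $P$ if they form a surviving pair, and none otherwise.
Hence Lemma \ref{lem:straight} applies and yields discs $D_X$ for $X\in\calG$.

No two members of $\calG\cap\calR$ share a point of $P$.
By (ii), their discs can intersect only if the sets themselves cross.
Thus the discs of $\calG\cap\calR$ have clique number at most $k$.
By the last assertion of Lemma \ref{lem:straight} and Theorem \ref{thm:lmpw}, they can be partitioned into families $\calR_1,\ldots,\calR_{\xi_k}$ of pairwise disjoint discs.
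In the same way, partition the discs of $\calG\cap\calB$ into $\calB_1,\ldots,\calB_{\xi_k}$.
By (iii), every surviving pair gives a lens between some $\calR_i$ and some $\calB_j$.
By (i) and Lemma \ref{lem:lenses}, the number of these lenses is at most
\[\sum_{i,j}\bigl(16|\calR_i|+2|\calB_j|\bigr)\leq\xi_k\bigl(16|\calR|+2|\calB|\bigr).\qedhere\]
\end{proof}

Taking expectations in Claim \ref{cla:survive}, we obtain $q^2|E|\leq 18\,\xi_kq|\calF|$.
Hence $|E|\leq 216\,\xi_k\omega|\calF|$, which proves Proposition \ref{prop:main}.

\section{Proof of Lemma \ref{lem:straight}}\label{sec:lemma}

The assumptions imply $|P|\geq 3$, and we work in $\Sigma=\setR^2\setminus P$.
Let $X\in\calG$.
The set $\ext(X)\cup\{\infty\}$ is open and connected in the sphere, so it contains a tree passing through $\infty$ and all points of $P\setminus X$.
The complement of a thin open neighborhood of that tree is a disc $V_X$ that contains $X$ in its interior and satisfies $P\cap V_X=P\cap X$.

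The curve $\partial V_X$ is essential, because it has the points of $P\cap X$ on one side, and $\infty$ and the points $a_Y$ with $Y\neq X$ on the other.
Let $D_X$ be the disc bounded by the geodesic isotopic to $\partial V_X$.
Isotopic Jordan curves enclose the same punctures, so $P\cap D_X=P\cap X$.
In particular, $a_X\in D_X\setminus D_Y$ for $Y\neq X$.
Hence no disc $D_X$ contains another, their boundaries are pairwise non-isotopic, and they form a transversal family by (G1).

A \emph{model} of $X$ is a disc $U$ that lies in the interior of $V_X$ and contains $P\cap X$ in its own interior.
The annulus between $\partial U$ and $\partial V_X$ then contains no puncture, so $\partial U$ is isotopic to $\partial D_X$.
We are therefore free to use a different model of $X$ for each other member of $\calG$.

\begin{claim}\label{cla:models}
Any distinct\/ $X,Y\in\calG$ have transversal models with connected intersection.
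If\/ $X$ and\/ $Y$ do not cross, then these models can be chosen to be disjoint when\/ $P\cap X\cap Y=\emptyset$, and to form a lens otherwise.
\end{claim}

\begin{proof}
If $X\cap Y=\emptyset$, then take thin neighborhoods of a tree in $X$ containing $P\cap X$ and a tree in $Y$ containing $P\cap Y$.
From now on, assume $X\cap Y\neq\emptyset$.

From each point of $P\cap(X\setminus Y)$, draw an arc in $X$ towards a point of $Y$, and stop it at its first point in $Y$.
Do the same with the roles of $X$ and $Y$ exchanged.
Since $X\cap Y$ is arc-connected, it contains a tree $C$ that passes through all the stopping points and through $P\cap X\cap Y$.
Add to $C$ the arcs drawn in $X$ one by one, each up to its first point on the tree built so far.
This gives a tree $S_X$ with
\[C\cup(P\cap X)\subset S_X\quad\text{and}\quad S_X\setminus C\subset X\setminus Y.\]
Construct $S_Y$ from $C$ in the same way.
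Then $S_X\cap S_Y=C$, and $S_X\cup S_Y$ is a tree.
The components of $S_X\setminus C$ and $S_Y\setminus C$ are the \emph{branches} of $X$ and $Y$, respectively.
Each of the two sets has a branch, because $a_X\notin Y$ and $a_Y\notin X$.

Let $W$ be a thin disc neighborhood of $C$ that lies in the interiors of $V_X$ and $V_Y$, contains no point of $P\setminus C$, and meets each branch in a single arc leading from $C$ to one point of $\partial W$.
Call these points of $\partial W$ the \emph{exits} of $X$ and $Y$.
Let $o$ be the point of $P\cap X\cap Y$ if there is one, and any interior point of $W$ otherwise.
We can redraw $S_X$ and $S_Y$ inside $W$, keeping their exits and keeping $o$ on both when $o\in P$.
Thin neighborhoods of the resulting trees are still models of $X$ and $Y$.

First, join all exits to $o$ by arcs in $W$ that are disjoint except at $o$.
The two resulting trees meet only at $o$.
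A thin neighborhood of the first and a much thinner neighborhood of the second can be chosen transversal, and they intersect in a single star-shaped region around $o$.
This proves the first assertion.

Now, assume that $X$ and $Y$ do not cross.
Suppose that two exits of $X$ and two exits of $Y$ alternate on $\partial W$.
Let $A$ be the arc of the original tree $S_X$ between the former two and $B$ be the arc of $S_Y$ between the latter two.
Both lie in $W$, so they intersect.
Their intersection is a point or an arc, because $S_X\cup S_Y$ is a tree.
The four remaining parts of $A\cup B$ are disjoint and lead to the four exits, so they alternate around $A\cap B$.
Thus $A$ and $B$ cross once.
The endpoints of $A$ are outside $Y$ and those of $B$ are outside $X$, which contradicts the assumption.

It follows that some chord of $W$ through $o$ separates the exits of $X$ from those of $Y$.
Join the exits of $X$ by a star on one side of this chord and the exits of $Y$ by a star on the other.
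If $o\notin P$, then we are done, as the resulting trees are disjoint and have disjoint neighborhoods.
If $o\in P$, then add to each star one more edge, ending at $o$.
Now the trees meet only at $o$, which is a leaf of both, so they have neighborhoods that form a lens.
\end{proof}

The first assertion of Claim \ref{cla:models} and Lemma \ref{lem:pair} show that $D_X\cap D_Y$ is connected, which completes the proof of (i).
Suppose that $X$ and $Y$ do not cross.
By (G1), the curves $\partial D_X$ and $\partial D_Y$ have at most as many common points as the boundaries of the models from Claim \ref{cla:models}.
If $P\cap X\cap Y=\emptyset$, then they have none, and the discs, not being nested, are disjoint.
Otherwise, they have at most two.
In this case, the discs share a point of $P$ and are not nested, so their boundaries have exactly two common points.
This proves (ii) and (iii).

\begin{claim}\label{cla:ground}
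The intersection graph of\/ $(D_X)_{X\in\calG}$ is isomorphic to that of a grounded family.
\end{claim}

\begin{proof}
For $X\in\calG$, consider the vertical ray going down from $a_X$, and let $\rho_X$ be the geodesic ray isotopic to it.
The vertical rays are pairwise disjoint in the plane.
For $Y\neq X$, the vertical ray from $a_X$ avoids $Y$, and hence it avoids a model of $Y$, namely, a thin neighborhood of a tree in $Y$ containing $P\cap Y$.
By (G1), the rays $\rho_X$ are pairwise disjoint in the plane, and $\rho_X$ avoids $\partial D_Y$ for $Y\neq X$.
Since $\rho_X$ goes to $\infty$, it avoids the whole of $D_Y$.

Let $J$ be a round disc containing all the discs $D_X$ in its interior.
Follow $\rho_X$ from $a_X$ to its first point on $\partial J$, and keep the part that begins at the last visit to $D_X$ before that point.
Let $D'_X$ be the union of $D_X$, this part of $\rho_X$, and a short arc of $\partial J$ around its end, the short arcs being pairwise disjoint.
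The sets $D'_X$ are compact and arc-connected, and any two or more of them have the same intersection as the corresponding discs.
By (i) and Lemma \ref{lem:simple}, they form a simple family.
Remove from $J$ a boundary point that lies in none of them, and map the rest of $J$ homeomorphically onto the closed upper halfplane.
The images of the sets $D'_X$ form the required grounded family.
\end{proof}

Claim \ref{cla:ground} is the last assertion of Lemma \ref{lem:straight}, so the proof is complete.

\end{document}
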